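\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}^{n}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Parabolic dimension of projections]{The exact parabolic Hausdorff dimension of typical orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a Borel set $A\subset\R^n\times\R$ has Euclidean Hausdorff dimension $s$, then its projection onto almost every $m$-plane has parabolic Hausdorff dimension $\min\{2s,s+1,m+1\}$. This proves a conjecture of Harris and Mattila. We also prove an estimate for exceptional sets of codimension $\kappa<1$, which is sharp whenever $m\neq2$ or $\kappa\le1/2$.
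\end{abstract}
\maketitle

\section{Introduction}

Let $P_V$ be the orthogonal projection onto a plane $V$ of the Grassmannian $G(d,m)$, and let $\dim_E$ be the Euclidean Hausdorff dimension. The following theorem is due to Marstrand and Mattila, see \cite{Mat15}.

\begin{thm}\label{Marstrand}
If $A\subset\R^d$ is a Borel set, then $\dim_EP_V(A)=\min\{\dim_EA,m\}$ for almost all $V\in G(d,m)$.
\end{thm}

We study the corresponding problem in $\Pn=\R^n\times\R$ with the metric given by $\|(x,t)\|=\sqrt{|x|^2+|t|}$. Its Hausdorff dimension is denoted by $\dim$. Harris and Mattila \cite{HM26} conjectured that
\begin{equation}\label{conj}
\dim P_V(A)\ge\min\{\dim A,m+1\}\quad\text{for almost all }V\in G(n+1,m).
\end{equation}
They proved this when $n=2$, when $m=1$, when $\dim A\le2$ and when $\dim A>m+1$. They also found the typical value of $\dim P_V(A)$ when $\dim_EA\le1$. The general conjecture is listed as open in the recent survey \cite{Mat26}.

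We find the typical value for all sets. It depends only on the Euclidean dimension of $A$. Put
$$\Phi_m(s)=\min\{2s,s+1,m+1\}=\min\{s,m\}+\min\{s,1\}.$$

\begin{thm}\label{exact}
Let $1\le m\le n$ and let $A\subset\Pn$ be a Borel set. Then
$$\dim P_V(A)=\Phi_m(\dim_EA)\quad\text{for almost all }V\in G(n+1,m).$$
In particular, \eqref{conj} holds for all $n$ and $m$.
\end{thm}

Harris and Mattila also asked for the best $C$ such that $\dim P_V(A)\ge C\dim_EP_V(A)$ for almost all $V$. By Theorems \ref{Marstrand} and \ref{exact} it is $1+1/m$.

The inequality $\dim P_V(A)\le\Phi_m(\dim_EA)$ holds for every $V$. Our second theorem tells how often the dimension can be smaller. Let $D=m(n+1-m)$ be the dimension of $G(n+1,m)$, and put
$$R_j(s,\kappa)=\min\Big\{s,\ j,\ \frac{s+j-\kappa}2\Big\}.$$

\begin{thm}\label{exc}
Let $1\le m\le n$, $0<s\le n+1$ and $0<\kappa<1$.
\begin{itemize}
\item[(1)] If $A\subset\Pn$ is a Borel set with $\dim_EA=s$, then
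$$\dim_E\{V:\dim P_V(A)<R_m(s,\kappa)+R_1(s,\kappa)\}\le D-\kappa.$$
\item[(2)] Exclude the case where $m=2$ and $2-\kappa<s<1+\kappa$. Then there is a compact set $A\subset\Pn$ with $\dim_EA=s$ and
$$\dim_E\{V:\dim P_V(A)\le R_m(s,\kappa)+R_1(s,\kappa)\}\ge D-\kappa.$$
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $A\subset\Pn$ be a Borel set with $\dim_EA=s>0$, and let $\kappa_0=\min\{1,|s-1|,|s-m|\}$. Then
$$\dim_E\{V\in G(n+1,m):\dim P_V(A)\neq\Phi_m(s)\}\le D-\kappa_0.$$
No larger number can replace $\kappa_0$ if $\kappa_0<1$, or if $m=n$ and $s<n+1$.
\end{cor}

The proof of Theorem \ref{exact} is short and does not use the Fourier transform. As in \cite{HM26}, we split $V$ into a horizontal $(m-1)$-plane and a line, and we estimate the measure of the set of $V$ for which $\|P_V(p)\|\le r$. The new point is an estimate which retains the contributions of both parts. It is then integrated, by Kaufman's method \cite{Ka68}, against a measure of finite \emph{Euclidean} energy.

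Theorem \ref{exc} takes more work. Between the scales $1$ and $r$ the problem is that of projecting onto $m$-planes, and between $r$ and $r^2$ it is that of projecting onto lines. This explains the two terms. The two ranges cannot be treated separately, since the mass of a measure may be distributed very unevenly between them. We cut $[r^2,1]$ into several ranges of scales. On those lying on one side of $r$ we use the Furstenberg set theorem of Ren and Wang \cite{RW23}. On the one containing $r$ we combine anisotropic versions of the arguments of Kaufman and Falconer \cite{Fa82}.

This scheme is modelled on \cite{RW23}, where the regular sets of Orponen and Shmerkin \cite{OS23} are combined with semi-well-spaced sets, the latter being treated by the high-low method of \cite{GSW19}. Cholak et al.\ \cite{CCL26} used slicing to deduce from \cite{RW23} the sharp Euclidean exceptional set estimates for lines and hyperplanes. The case $m=1$ of Theorem \ref{exc} follows from their work. Boxes adapted to random flags, and a submodular inequality similar to \eqref{submod}, were used by B\'enard and He \cite{BH24}. Our examples adapt those of Kaufman and Mattila \cite{KM75}.

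\section{Preliminaries}

Throughout, $d=n+1$. Balls $B(p,\rho)$ are closed and Euclidean, and $|T|$ is the Lebesgue measure of a set $T$. On Grassmannians the distance is the operator norm of $P_V-P_{V'}$. The invariant probability measure $\gamma$ on $G(d,m)$ satisfies $\gamma(B(V,\rho))\sim\rho^D$ for $\rho\le1$. We write $I_\sigma(\mu)=\iint|p-q|^{-\sigma}\,d\mu(p)\,d\mu(q)$. Frostman's lemma and the Fourier formula for $I_\sigma$ can be found in \cite{Mat15}.

A Euclidean ball of radius $r<1$ has parabolic diameter $\lesssim\sqrt r$, and it can be covered by $\lesssim1/r$ parabolic balls of radius $r$. Hence $\dim A\le\min\{2\dim_EA,\dim_EA+1\}$, as in \cite[Section 3]{HM26}. It follows that for every $V$,
\begin{equation}\label{upper}
\dim P_V(A)\le\Phi_m(\dim_EP_V(A))\le\Phi_m(\dim_EA).
\end{equation}
It also follows that Theorem \ref{exact} implies \eqref{conj}.

Let $e_*=(0,1)\in\R^n\times\R$. Let $G^*$ be the open set of those $V\in G(d,m)$ which are neither horizontal ($V\perp e_*$) nor vertical ($e_*\in V$). The horizontal and vertical planes form manifolds of dimensions $D-m$ and $D-(d-m)$, so
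\begin{equation}\label{degen}
\dim_E(G(d,m)\setminus G^*)\le D-1.
\end{equation}
For $V\in G^*$ put
$$e_V=P_V(e_*)/|P_V(e_*)|,\qquad W_V=V\cap e_V^\perp.$$
The last coordinate of $P_V(p)$ is $|P_V(e_*)|\langle p,e_V\rangle$. So, for bounded $p$ and for $V$ in a compact subset of $G^*$,
\begin{equation}\label{norm}
\|P_V(p)\|\sim|P_V(p)|+|\langle p,e_V\rangle|^{1/2}.
\end{equation}

\begin{lm}\label{geom}
The map $V\mapsto e_V$ is a submersion from $G^*$ to $S^n$. Let $K\subset G^*$ be compact, $|p|=1$ and $0<\eta\le\delta$, and let $U\subset G(d,m)$ be a ball of radius $\rho\le3$. Then, with constants depending only on $K$,
\begin{multline}\label{G1}
\gamma(\{V\in K\cap U:|P_V(p)|\le\delta,\ |\langle p,e_V\rangle|\le\eta\})\\
\lesssim\rho^D\min\{1,\delta/\rho\}^{m-1}\min\{1,\eta/\rho\}
\end{multline}
and
\begin{equation}\label{G2}
\gamma(\{V\in K:|P_{V^\perp}(p)|\le\eta,\ |P_{W_V}(p)|\le\delta\})\lesssim\eta^{d-m}\delta^{m-1}.
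\end{equation}
\end{lm}

\begin{proof}
A tangent vector at $V$ is a linear map $X:V\to V^\perp$, and the corresponding derivative of $P_V$ is $XP_V+X^TP_{V^\perp}$. Write $e_*=\beta e_V+e'$, where $\beta>0$ and $0\neq e'\in V^\perp$. The derivative of $e_V$ is
$$\dot e_V=Xe_V+\beta^{-1}P_{W_V}X^Te'.$$
The first term is an arbitrary vector of $V^\perp$. The second depends only on the restriction of $X$ to $W_V$, and it is an arbitrary vector of $W_V$. So we have a submersion.

We may assume that near $K$ there is a smooth orthonormal frame $v_1(V),\dots,v_d(V)$ with $v_1=e_V$ and $v_1,\dots,v_m$ spanning $V$. For an index set $I$ let $\Psi_I(V)=(\langle p,v_i(V)\rangle)_{i\in I}$. At a zero of $\Psi_I$ its derivative is as follows.
\begin{itemize}
\item If $I=\{1\}$, then $p\perp e_V$ and the derivative is $\langle p,\dot e_V\rangle$.
\item If $I=\{2,\dots,d\}$, then $p=\pm e_V$ and it is $(\mp\langle\dot e_V,v_i\rangle)_{i\in I}$.
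\item If $I=\{1,\dots,m\}$, then $p\in V^\perp$ and it is $(\langle p,Xv_i\rangle)_{i\in I}$.
\item If $I=\{m+1,\dots,d\}$, then $p\in V$ and it is $(-\langle Xp,v_i\rangle)_{i\in I}$.
\end{itemize}
In each case the derivative is surjective. By the inverse function theorem and the compactness of $S^n\times K$, there is $c_0>0$ such that $\{V\in K:|\Psi_I(V)|\le dc_0\}$ is covered by boundedly many charts, bi-Lipschitz uniformly in $p$, in which the components of $\Psi_I$ are coordinates. Hence, if $\delta_i\le c_0$ for $i\in I$,
$$\gamma(\{V\in K\cap U:|\langle p,v_i\rangle|\le\delta_i\text{ for }i\in I\})\lesssim\rho^D\prod_{i\in I}\min\{1,\delta_i/\rho\}.$$
If $\delta\le c_0$, use $I=\{1,\dots,m\}$ for \eqref{G1} and $I=\{2,\dots,d\}$ for \eqref{G2}. If $\eta\le c_0<\delta$, use $I=\{1\}$ and $I=\{m+1,\dots,d\}$. If $\eta>c_0$, both estimates are trivial.
\end{proof}

The next lemma is needed only in Section \ref{main}.

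\begin{lm}
Let $\mu$ be a probability measure and $\mu'$ a finite measure on $\R^d$. Let $T_1,T_2\subset T$ be convex bodies symmetric about $0$. Then
\begin{gather}
\int\frac{\mu(p+T)}{\mu'(p+T_1)}\,d\mu'(p)\lesssim\frac{|T|}{|T_1|},\label{cover}\\
\int\frac{\mu(p+T_1)\,\mu(p+T_2)}{\mu(p+(T_1\cap T_2))\,\mu(p+3T)}\,d\mu(p)\lesssim1.\label{submod}
\end{gather}
\end{lm}

\begin{proof}
The integral of $1/\mu'(p+T_1)$ over a translate of $T_1/2$, with respect to $\mu'$, is at most $1$. Any translate of $T$ is covered by $\lesssim|T|/|T_1|$ such translates. So \eqref{cover} follows by Fubini's theorem.

In \eqref{submod} write the numerator as an integral over $q_1\in p+T_1$ and $q_2\in p+T_2$. Then $q_2\in q_1+2T\subset p+3T$. For fixed $q_1,q_2$, the point $p$ lies in a translate of $2(T_1\cap T_2)$, over which $1/\mu(p+(T_1\cap T_2))$ has integral $\lesssim1$. Thus the left side is
$$\lesssim\int\int_{q_1+2T}\mu(q_1+2T)^{-1}\,d\mu(q_2)\,d\mu(q_1)=1.\qedhere$$
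\end{proof}

\section{Projections onto typical planes}

\begin{proof}[Proof of Theorem \ref{exact}]
By \eqref{upper} only the lower bound is needed, and we may assume that $\dim_EA>0$. Let $0<\sigma<\min\{\dim_EA,m\}$ and $0<u<\Phi_m(\sigma)$. Choose a probability measure $\mu$ with $I_\sigma(\mu)<\infty$ whose support is a compact subset of $A$ of diameter at most $1$. Let $K\subset G^*$ be compact.

Let $0<|p|\le1$ and $0<r\le1$. By \eqref{norm}, and \eqref{G1} with $\rho=1$,
$$\gamma(\{V\in K:\|P_V(p)\|\le r\})\lesssim\min\{1,r/|p|\}^{m-1}\min\{1,r^2/|p|\}.$$
If $\sigma\le1$, the right side is at most $(r^2/|p|)^\sigma$. If $1<\sigma<m$, it is at most $(r/|p|)^{\sigma-1}r^2/|p|$. In both cases this equals $r^{\Phi_m(\sigma)}|p|^{-\sigma}$. Summing over $r=2^{-i}$,
$$\int_K\|P_V(p)\|^{-u}\,d\gamma(V)\lesssim1+\sum_{i\ge0}2^{i(u-\Phi_m(\sigma))}|p|^{-\sigma}\lesssim|p|^{-\sigma}.$$
Therefore
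$$\int_K\iint\|P_V(p)-P_V(q)\|^{-u}\,d\mu(p)\,d\mu(q)\,d\gamma(V)\lesssim I_\sigma(\mu)<\infty.$$
For almost all $V\in K$ the set $P_V(A)$ thus carries a probability measure of finite parabolic $u$-energy, and so $\dim P_V(A)\ge u$. Now exhaust $G^*$ by compact sets, recall \eqref{degen}, and let $u\to\Phi_m(\sigma)$ and $\sigma\to\min\{\dim_EA,m\}$.
\end{proof}

\section{A discretized Euclidean estimate}

A finite family $\mathcal P$ of dyadic $\delta$-cubes is a $(\delta,\alpha,C)$-set if each ball of radius $\rho\in[\delta,1]$ meets at most $C\rho^\alpha\#\mathcal P$ of them. A dyadic $\delta$-tube is the union of the lines $y=ax+b$ with $(a,b)$ in a dyadic $\delta$-square of $[-1,1)\times\R$. A family of tubes is a $(\delta,\beta,C)$-set if the family of these squares is. We use \cite[Theorem 4.1]{RW23}:

\begin{thm}[Ren and Wang]\label{RW}
Given $0<\alpha\le2$, $0<\beta\le1$ and $\e>0$, there is $\eta>0$ such that the following holds for small dyadic $\delta$. Let $\mathcal P$ be a non-empty $(\delta,\alpha,\delta^{-\eta})$-set of squares in $[0,1)^2$ and $\mathcal T$ a family of dyadic $\delta$-tubes. Suppose that each square of $\mathcal P$ meets all members of some $(\delta,\beta,\delta^{-\eta})$-set of $\sim J$ tubes of $\mathcal T$. Then
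$$\#\mathcal T\gtrsim\delta^{-\min\{\alpha,(\alpha+\beta)/2,1\}+\e}J.$$
\end{thm}

From now on a scale, $\delta$ or $r$, tends to $0$ along a sequence, and sets and measures may depend on it. The symbol $o(1)$ denotes a quantity tending to $0$, uniformly in the points and planes involved. For a set $S$ of pairs $(p,V)$ we write $S(V)$ and $S(p)$ for its sections.

\begin{prop}\label{euclid}
Let $1\le j\le d-1$, $0<\kappa<1$ and $|\alpha-j|\le\kappa$. Let $\mu$ be a measure on a fixed ball of $\R^d$ and $\nu$ a measure on $G(d,j)$ such that, for $\delta\le\rho\le1$,
$$\mu(B(p,\rho))\le\delta^{-o(1)}\rho^\alpha,\qquad\nu(B(V,\rho))\le\delta^{-o(1)}\rho^{j(d-j)-\kappa}.$$
Suppose that $(\mu\times\nu)(S)\ge\delta^{o(1)}$ and that every $P_V(S(V))$ can be covered by $\delta^{-h-o(1)}$ balls of radius $\delta$. Then $h\ge(\alpha+j-\kappa)/2$.
\end{prop}

\begin{proof}
We may take $\delta$ dyadic. Restricting to one of finitely many charts and rotating, we may replace the projections by the maps
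$$\pi_M(p)=p'+Mp'',\qquad p=(p',p'')\in\R^j\times\R^{d-j},$$
where $M$ is a matrix of Hilbert--Schmidt norm $|M|\le1/2$. In each dyadic $\delta$-cube of matrices choose $M_0$ for which $\mu(S(M_0))$ is at least its $\nu$-average over the cube. Redefine $S(M)=S(M_0)$ on the cube, and spread the mass of the cube uniformly over it. The hypotheses persist. Now $d\nu=g(M)\,dM$, with $g$ supported in $\{|M|\le1\}$, and $I_{j(d-j)-\kappa}(\nu)\le\delta^{-o(1)}$.

\subsection*{Case 1: $d=2$}
We may assume that $\mu$ lives on $[0,1)^2$. Discard the $\delta$-squares and $\delta$-intervals of mass less than $\delta^3$. By pigeonholing there are a family $\mathcal P$ of squares of comparable $\mu$-measure and a family $\mathcal I$ of intervals of comparable $\nu$-measure whose products carry a part of $S$ of measure $\ge\delta^{o(1)}$. Then $\mathcal P$ is a $(\delta,\alpha,\delta^{-o(1)})$-set and $\mathcal I$ is a $(\delta,1-\kappa,\delta^{-o(1)})$-set. Moreover, a proportion $\delta^{o(1)}$ of the squares $Q\in\mathcal P$ each have $J=\delta^{o(1)}\#\mathcal I$ intervals $I\in\mathcal I$ for which $Q\times I$ meets $S$.

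For each such pair let $M$ be the midpoint of $I$, and take the dyadic tube containing the fibre of $\pi_M$ through a point of $Q\cap S(M)$. (Here the two coordinates are interchanged.) Altogether there are at most $\delta^{-h-o(1)}\#\mathcal I$ tubes. Theorem \ref{RW} with $\beta=1-\kappa$ gives $h\ge(\alpha+1-\kappa)/2$.

\subsection*{Case 2: general $d$}
We slice the space of matrices by lines with rank one directions. Let $\ell=(M,v,w)$ range over $\{|M|\le2\}\times S^{j-1}\times S^{d-j-1}$. Let $d\ell$ be the product of Lebesgue measure and the normalized surface measures. Put $M_\tau=M+\tau vw^T$ and $d\nu_\ell(\tau)=g(M_\tau)\,d\tau$ on $[0,1]$. The image of $d\nu_\ell(\tau)\,d\ell$ under $(\ell,\tau)\mapsto M_\tau$ is $\nu$. Also,
$$\pi_{M_\tau}(p)=y_\ell(p)+(z_1+\tau z_2)v,$$
where $y_\ell(p)=P_{v^\perp}\pi_M(p)$ and $z_\ell(p)=(z_1,z_2)=(\langle\pi_M(p),v\rangle,\langle p'',w\rangle)$.

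Use the Fourier formula for the energy on each line, and Plancherel's theorem in the other variables. Since $\kappa<1$, we get
\begin{equation}\label{slice1}
\begin{split}
\int I_{1-\kappa}(\nu_\ell)\,d\ell&\lesssim\int|\hat g(\xi)|^2\iint|\langle\xi w,v\rangle|^{-\kappa}\,dv\,dw\,d\xi\\
&\lesssim\int|\hat g(\xi)|^2|\xi|^{-\kappa}\,d\xi\sim I_{j(d-j)-\kappa}(\nu)\le\delta^{-o(1)}.
\end{split}
\end{equation}

Next, for $q\ne0$ and $\rho\ge\delta$, the set of $\ell$ with $|y_\ell(q)|\le d\delta$ and $|z_\ell(q)|\le\rho$ has measure
$$\lesssim\min\{1,\delta/|q|\}^{j-1}\min\{1,\rho/|q|\}^2.$$
Indeed, if $|q''|\le|q|/10$, then $|\pi_M(q)|\sim|q|$. The set is then empty unless $|q|\lesssim\rho$, and integration in $v$ gives the first factor. If $|q''|>|q|/10$, the distribution of $\pi_M(q)$ has density $\lesssim|q|^{-j}$ on a ball of radius $\lesssim|q|$. Then integration in $M$ gives $\min\{1,\delta/|q|\}^{j-1}\min\{1,\rho/|q|\}$, and integration in $w$ gives the remaining factor. Sum over dyadic distances, using $0<\alpha-j+1<2$. For every $p$ we obtain
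\begin{equation}\label{slice2}
\int\mu(\{q:|y_\ell(q-p)|\le d\delta,\ |z_\ell(q-p)|\le\rho\})\,d\ell\le\delta^{j-1-o(1)}\rho^{\alpha-j+1}.
\end{equation}

Let $\Gamma>1$. Given $\ell$, call $\tau$ good if $\int|\tau-\tau'|^{\kappa-1}\,d\nu_\ell(\tau')\le\Gamma$. Call $p$ good if the integrand in \eqref{slice2} is at most $\Gamma\delta^{j-1}\rho^{\alpha-j+1}$ for all dyadic $\rho\ge\delta$. Note that $\nu_\ell([0,1])^2\le I_{1-\kappa}(\nu_\ell)$. By \eqref{slice1}, \eqref{slice2} and the inequalities of Markov and Cauchy--Schwarz, the triples $(\ell,\tau,p)$ with $\tau$ or $p$ not good have measure at most $\delta^{-o(1)}\Gamma^{-1/2}$. So we can choose $\Gamma=\delta^{-o(1)}$ and $\ell$ such that the good pairs $(p,\tau)$ with $(p,M_\tau)\in S$ have $\mu\times\nu_\ell$ measure $\ge\delta^{o(1)}$. Let $\mu'$ and $\nu'$ be the restrictions of $\mu$ and $\nu_\ell$ to the good points.

The image of $y_\ell$ on our fixed ball meets $\lesssim\delta^{1-j}$ dyadic $\delta$-cubes $Q\subset v^\perp$. For each of them let $\mu_Q$ be $\delta^{1-j}$ times the image under $z_\ell$ of $\mu'$ restricted to $y_\ell^{-1}(Q)$, and let
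$$S_Q=\{(z_\ell(p),\tau):y_\ell(p)\in Q,\ (p,M_\tau)\in S\}.$$
The measures $\mu_Q$ and $\nu'$ satisfy the planar growth conditions with exponents $\alpha-j+1$ and $1-\kappa$. Also $\sum_Q(\mu_Q\times\nu')(S_Q)\ge\delta^{1-j+o(1)}$.

For each $\tau$, the $\delta$-covering numbers of the sets $\{z_1+\tau z_2:z\in S_Q(\tau)\}$ have sum at most $\delta^{-h-o(1)}$. Delete the sections for which this number exceeds $\Gamma'\delta^{j-1-h}$. For each $\tau$ at most $\delta^{1-j-o(1)}/\Gamma'$ sections are deleted, so for a suitable $\Gamma'=\delta^{-o(1)}$ half of the total measure remains. Then some $S_Q$ still has measure $\ge\delta^{o(1)}$. Case 1 gives $h-j+1\ge(\alpha-j+2-\kappa)/2$, as required.
\end{proof}

\section{Proof of Theorem \ref{exc}(1)}\label{main}

\subsection*{The boxes}
For $V\in G^*$, $0<r<1$ and $0\le a\le b\le2$, let
$$T_V(a,b)=\{q:|q|\le r^a,\ |P_V(q)|\le r^{\min\{b,1\}},\ |\langle q,e_V\rangle|\le r^b\}.$$
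These sets decrease in $a$ and in $b$, and $T_V(a,a)=B(0,r^a)$. Put $\bar b=\max\{a,\min\{b,1\}\}$. Let $\Lambda_V$ be the linear map which multiplies $V^\perp$, $W_V$ and $e_V$ by $r^a$, $r^{\bar b}$ and $r^b$. Then $\Lambda_VB(0,1)\subset T_V(a,b)\subset\Lambda_VB(0,2)$, so
$$|T_V(a,b)|\sim r^{da+\omega(b)-\omega(a)},\qquad\text{where }\omega(x)=x+(m-1)\min\{x,1\}.$$

Fix $0<\sigma<s$ and $0<u<R_m(\sigma,\kappa)+R_1(\sigma,\kappa)$. Take a probability measure $\mu$ with $\mu(B(p,\rho))\lesssim\rho^\sigma$ whose support is a compact subset of $A$ of diameter at most $1$. Let $E$ be the Borel set of those $V\in G^*$ for which, on a set of $p$ of positive $\mu$-measure,
\begin{equation}\label{heavy}
\mu(p+T_V(0,2))\ge r^u
\end{equation}
holds for infinitely many dyadic $r$. If $V\in G^*\setminus E$, then $\dim P_V(A)\ge u$ by \eqref{norm} and the mass distribution principle. By \eqref{degen} and countable stability, it is enough to prove that $\dim_EE\le D-\kappa$.

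Suppose not. Then there is a probability measure $\nu$ with compact support in $E$ and $\nu(B(V,\rho))\lesssim\rho^{D-\kappa}$. Let $K\subset G^*$ be a compact neighbourhood of this support. By the Borel--Cantelli lemma there are a sequence $r\to0$ and compact sets $S=S_r\subset\operatorname{spt}\mu\times\operatorname{spt}\nu$ on which \eqref{heavy} holds, with $(\mu\times\nu)(S)\ge r^{o(1)}$.

To \emph{refine} means to pass to a subsequence and to compact subsets of $S$ which still have measure $\ge r^{o(1)}$. By Markov's inequality, a non-negative function with integral $\lesssim1$ is at most $r^{-o(1)}$ on $S$ after refining. This is how \eqref{cover} and \eqref{submod} will be used.

\begin{lm}\label{uniform}
After refining, there are continuous functions $F$ and $k$ such that for all fixed $0\le a\le b\le2$ and $0\le y\le2$, uniformly for $(p,V)\in S$,
$$\mu(p+T_V(a,b))=r^{F(a,b)+o(1)},\qquad\nu(B(V,r^y))=r^{Dy-k(y)+o(1)}.$$
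\end{lm}

\begin{proof}
The proof of \eqref{cover} also works for balls in $G(d,m)$. So we may assume that all these measures are at least $r^C$ on $S$, and then their logarithms to the base $r$ are bounded. Any finite number of the logarithms can be made constant up to a given error by pigeonholing, at the cost of a constant factor in the measure of $S$. A diagonal argument gives the limits for all rational parameters. The functions $F$ and $Dy-k(y)$ are monotone, and they are Lipschitz by \eqref{cover}. By monotonicity of the sets, the formulas extend to all parameters.
\end{proof}

Further refining does not change $F$ or $k$. Put $f(x)=F(x,x)$. Then
$$f(0)=k(0)=0,\qquad f(x)\ge\sigma x,\qquad k(y)\le\kappa y,\qquad F(0,2)\le u.$$
We shall contradict the last inequality.

Given $a$ and $b$, multiply \eqref{cover} for the pair $T_V(a,b)\subset\lambda T_V(a,b)$ by $\lambda^{-d-1}$ and sum over dyadic $\lambda$. This shows that, after refining,
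\begin{equation}\label{dilate}
\mu(p+\lambda T_V(a,b))\le\lambda^{d+1}r^{F(a,b)-o(1)}\quad\text{for }\lambda\ge1,\ (p,V)\in S.
\end{equation}
Let $X$ and $Y$ be the projections of $S$ to $\R^d$ and $G(d,m)$. If $Z\subset Y$ and $Z'$ is the $r^y$-neighbourhood of $Z$, a maximal $r^y$-separated subset of $Z$ gives
\begin{equation}\label{nbhd}
\nu(Z)\le r^{-k(y)-o(1)}\gamma(Z').
\end{equation}

Define $\phi=f-\omega$ and
$$L(a,b)=f(b)-F(a,b),\qquad N(a,b)=f(a)+\omega(b)-\omega(a)-F(a,b).$$
Thus $L$ measures how much is lost by projecting between the scales $r^a$ and $r^b$, and $N$ measures how far the projection is from filling its target. Both vanish when $a=b$. They have the following properties.
\begin{itemize}
\item[(a)] $L(a,b)-N(a,b)=\phi(b)-\phi(a)$.
\item[(b)] $L$ is non-increasing in $a$, and $N$ is non-decreasing in $b$. In particular $L,N\ge0$.
\item[(c)] If $a\le c\le b$, then $L(a,b)\le L(a,c)+L(c,b)$, and the same holds for $N$.
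\end{itemize}
The statement on $N$ in (b) follows from \eqref{cover}. For (c), apply \eqref{submod} and \eqref{dilate} with $T_1=T_V(a,b)$, $T_2=T_V(c,c)$ and $T=T_V(a,c)$. Since $T_1\cap T_2=T_V(c,b)$, this gives $F(a,b)+f(c)\ge F(a,c)+F(c,b)$.

\subsection*{Three estimates}
The first estimate is of Kaufman type, the second is of Falconer type, and the third comes from Proposition \ref{euclid}.

\begin{lm}\label{K}
Suppose that $a<b$ and $L(a',b)<L(a,b)$ for all $a'\in(a,b]$. Then for $a\le c\le b$,
$$N(a,b)\le N(a,c)+k(b-a)-k(c-a).$$
\end{lm}

\begin{proof}
Let $0<\e<b-a$. Since $F(a+\e,b)>F(a,b)$, for $(p,V)\in S$ we have
\begin{equation}\label{far}
\mu\big((p+T_V(a,b))\setminus B(p,r^{a+\e})\big)=r^{F(a,b)+o(1)}.
\end{equation}
Assume \eqref{dilate} for the pair $(a,c)$, and fix $p$ with $\nu(S(p))\ge r^{o(1)}$. Let $\rho=r^{c-a}$. By Lemma \ref{uniform}, $S(p)$ is covered by $\rho^{-D}r^{k(c-a)-o(1)}$ balls of radius $2\rho$ centred in $S(p)$. One of them, $U=B(V_0,2\rho)$, satisfies
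$$\nu(S(p)\cap U)\ge\rho^Dr^{-k(c-a)+o(1)}.$$
For $V\in S(p)\cap U$ we have $T_V(a,b)\subset T_V(a,c)\subset CT_{V_0}(a,c)$.

For $|q|\ge r^{a+\e}$ let $Z_q=\{V\in S(p)\cap U:q\in T_V(a,b)\}$. Every $V$ within distance $r^{b-a}$ of $Z_q$ lies in $K\cap B(V_0,3\rho)$ and satisfies $q\in CT_V(a,b)$. By \eqref{G1} the set of these $V$ has $\gamma$-measure
$$\lesssim\rho^D\min\{1,r^{\min\{b,1\}-c-\e}\}^{m-1}r^{b-c-\e}\le\rho^Dr^{\omega(b)-\omega(c)-m\e}.$$
Integrate \eqref{far} over $V\in S(p)\cap U$, and use Fubini's theorem, \eqref{nbhd} and \eqref{dilate}. We get
$$\rho^Dr^{F(a,b)-k(c-a)+o(1)}\le r^{F(a,c)}\cdot\rho^Dr^{\omega(b)-\omega(c)-m\e-k(b-a)}.$$
Compare the exponents and let $\e\to0$.
\end{proof}

\begin{lm}\label{F}
Suppose that $a<b$ and $N(a,b')<N(a,b)$ for all $b'\in[a,b)$. Then $L(a,b)\le k(b-a)$.
\end{lm}

\begin{proof}
Let $0<\e<b-a$ and $b'=b-\e$. Write $T_V=T_V(a,b)$; its volume $|T|$ does not depend on $V$. Assume \eqref{dilate} for $(a,b)$ and $(a,b')$. Let $\mu'$ be the restriction of $\mu$ to $X$. It gives mass at most $r^{f(b)-o(1)}$ to every ball of radius $r^b$, whence
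\begin{equation}\label{L2}
\int_{|\xi|\lesssim r^{-b}}|\widehat{\mu'}(\xi)|^2\,d\xi\le r^{f(b)-db-o(1)}.
\end{equation}
Keep $\mu'$ fixed and refine $S$, using \eqref{cover} with $T_1=T=T_V$, so that $\mu'(p+T_V)\ge r^{F(a,b)+o(1)}$ on $S$.

Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $B(0,4)$ and $\hat\chi$ compactly supported. Choose a Schwartz function $\psi$ with $\hat\psi=1$ on $B(0,1)$. Put $\chi_V=\chi\circ\Lambda_V^{-1}$, $\psi_r(q)=r^{-db'}\psi(q/r^{b'})$ and
$$g_V=\mu'*\chi_V-\mu'*\chi_V*\psi_r.$$
Let $(p,V)\in S$ and $z\in p+T_V$. Then $\mu'*\chi_V(z)\ge r^{F(a,b)+o(1)}$. Let $\Lambda_V'$ be the linear map associated with $(a,b')$. Its eigenvalues are obtained from those of $\Lambda_V$ by raising to $r^{b'}$ the ones that are smaller. Estimating one coordinate at a time, we get
$$|\chi_V*\psi_r(q)|\lesssim r^{\omega(b)-\omega(b')}(1+|(\Lambda_V')^{-1}q|)^{-d-2}.$$
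So by \eqref{dilate},
$$|\mu'*\chi_V*\psi_r(z)|\le r^{\omega(b)-\omega(b')+F(a,b')-o(1)}.$$
By hypothesis $\omega(b)-\omega(b')+F(a,b')>F(a,b)$. Hence $|g_V|\ge r^{F(a,b)+o(1)}$ on $S(V)+T_V$. By \eqref{dilate} again,
$$|T|\,\mu(S(V))=\int\mu(S(V)\cap(z+T_V))\,dz\le|S(V)+T_V|\,r^{F(a,b)-o(1)}.$$
Together these give
\begin{equation}\label{low}
\int_Y\|g_V\|_2^2\,d\nu(V)\ge|T|\,r^{F(a,b)+o(1)}.
\end{equation}

On the other hand, $|\widehat{g_V}|\lesssim|T||\widehat{\mu'}|$. Also $\widehat{g_V}(\xi)\ne0$ only if $r^{-b'}\le|\xi|\lesssim r^{-b}$ and $V$ belongs to $Z_\xi=\{V\in Y:|\Lambda_V\xi|\le C\}$. For such $\xi$, every $V$ within distance $r^{b-a}$ of $Z_\xi$ satisfies $|P_{V^\perp}(\xi)|\lesssim r^{-a}$ and $|P_{W_V}(\xi)|\lesssim r^{-\bar b}$. By \eqref{G2} and \eqref{nbhd},
$$\nu(Z_\xi)\le r^{(b'-a)(d-m)+(b'-\bar b)(m-1)-k(b-a)-o(1)}\le|T|^{-1}r^{db-k(b-a)-d\e-o(1)}.$$
By Plancherel's theorem and \eqref{L2}, the left side of \eqref{low} is at most $|T|\,r^{f(b)-k(b-a)-d\e-o(1)}$. Compare the exponents and let $\e\to0$.
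\end{proof}

\begin{lm}\label{iso}
Suppose that $a<b\le1$ or $1\le a<b$. If $|\lambda|\le\kappa$ and $\phi(x)-\phi(a)\ge\lambda(x-a)$ on $[a,b]$, then $2N(a,b)\le(\kappa-\lambda)(b-a)$.
\end{lm}

\begin{proof}
Let $j=m$ in the first case and $j=1$ in the second, so that $\omega$ has slope $j$ on $[a,b]$. Assume \eqref{dilate} for $(a,a)$. The set $X$ meets at most $r^{-f(a)-o(1)}$ cubes of a grid of side $r^a$. For one such cube $Q$, the part of $S$ with $p\in Q$ has measure $\ge r^{f(a)+o(1)}$. Restrict $\mu$ to $X\cap Q$, multiply it by $r^{-f(a)}$, and rescale $Q$ to the unit cube. The resulting measure satisfies the growth condition of Proposition \ref{euclid} with $\alpha=j+\lambda$ and $\delta=r^{b-a}$. Here we use that, by monotonicity, the convergence in Lemma \ref{uniform} is uniform in the parameters.

Suppose that $b\le1$. If some points $p\in S(V)\cap Q$ have $3r^b$-separated projections onto $V$, the sets $p+T_V(a,b)$ are disjoint. They have measure $r^{F(a,b)+o(1)}$ and lie in a fixed dilate of $Q$, whose measure is at most $r^{f(a)-o(1)}$. So there are at most $r^{f(a)-F(a,b)-o(1)}$ such points. Proposition \ref{euclid} gives
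$$F(a,b)-f(a)\ge\Big(j+\frac{\lambda-\kappa}2\Big)(b-a),$$
which is the claim.

If $a\ge1$, then $T_V(a,b)$ depends only on the line spanned by $e_V$. Replace $V$ by this line, and $\nu$ and $S$ by their images. Since $V\mapsto e_V$ is a submersion, the image of $\nu$ gives mass $\lesssim\rho^{n-\kappa}$ to balls of radius $\rho$. The same argument now applies with $j=1$.
\end{proof}

\subsection*{Combining the scales}
Put $\phi_\pm(x)=\phi(x)\pm\kappa x$.

\begin{lm}\label{ends}
If the minimum of $\phi_+$ on $[a,b]$ is attained at $b$, then $L(a,b)=0$. If the minimum of $\phi_-$ on $[a,b]$ is attained at $a$, then $N(a,b)=0$.
\end{lm}

\begin{proof}
Let $a'\in[a,b]$ be the largest point with $L(a',b)=L(a,b)$. If $a'=b$, we are done. Otherwise Lemma \ref{K} with $c=a'$ gives $N(a',b)\le\kappa(b-a')$. Then $L(a',b)\le\phi_+(b)-\phi_+(a')\le0$ by (a).

Similarly, let $b'\in[a,b]$ be the smallest point with $N(a,b')=N(a,b)$. If $b'>a$, Lemma \ref{F} and (a) give $N(a,b')\le\phi_-(a)-\phi_-(b')\le0$.
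\end{proof}

Call $[a,b]$ \emph{admissible} if on this interval $\phi_+$ attains its minimum at $a$ and $\phi_-$ attains its minimum at $b$. In that case $|\phi(b)-\phi(a)|\le\kappa(b-a)$.

\begin{prop}\label{key}
If $[a,b]$ is admissible, then $L(a,b)+N(a,b)\le\kappa(b-a)$.
\end{prop}

\begin{proof}
We consider two special cases and then reduce to them.

\subsection*{Case 1: $b\le1$ or $a\ge1$}
Let $J$ be a large integer and $\lambda_i=-\kappa+2\kappa i/J$ for $0\le i\le J$. Let $x_i$ minimize $\phi(x)-\lambda_ix$ on $[a,b]$. The $x_i$ are non-decreasing, and we may take $x_0=a$ and $x_J=b$. Lemma \ref{iso} applies to $[x_i,x_{i+1}]$ with $\lambda=\lambda_i$. Also $\phi(x_{i+1})-\phi(x_i)\le\lambda_{i+1}(x_{i+1}-x_i)$. So by (a),
$$(L+N)(x_i,x_{i+1})\le(\kappa+2\kappa/J)(x_{i+1}-x_i).$$
Sum over $i$ using (c), and let $J\to\infty$.

\subsection*{Case 2: $N(a,c)=L(c,b)=0$ for some $c\in[a,b]$}
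If $L(a,b)$ or $N(a,b)$ vanishes, their sum is $|\phi(b)-\phi(a)|\le\kappa(b-a)$. So assume that both are positive. Let $a'$ be the largest point with $L(a',b)=L(a,b)$; then $a'<c$. Let $b'$ be the largest point of $[c,b]$ with $N(a',b')=N(a',c)$.

By (b), $L(b',b)=0$. Hence by (c), (a) and (b),
\begin{equation}\label{first}
\begin{split}
L(a,b)\le L(a',b')&=L(a',c)+\phi(b')-\phi(c)\\
&\le L(a,c)+\phi(b')-\phi(c)=\phi(b')-\phi(a).
\end{split}
\end{equation}
Since $N(a,b)>0$, this forces $b'<b$.

Let $y\in(b',b]$. The smallest $y'$ with $N(a',y')=N(a',y)$ lies in $(b',y]$, and Lemma \ref{F} applies to $(a',y')$. Letting $y\to b'$, we get $L(a',b')\le k(b'-a')$. Now Lemma \ref{K} gives
$$N(a',b)\le N(a',b')-L(a',b')+k(b-a')\le\phi(a')-\phi(b')+\kappa(b-a).$$
By (a) this means that
$$L(a,b)=L(a',b)\le\phi(b)-\phi(b')+\kappa(b-a).$$
Adding \eqref{first}, we obtain $2L(a,b)\le\phi(b)-\phi(a)+\kappa(b-a)$. By (a) this is the claim.

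\subsection*{Case 3: $a<1<b$}
Call $x\in[a,b]$ a cut point if $x$ minimizes both $\phi_-$ on $[a,x]$ and $\phi_+$ on $[x,b]$. The cut points form a closed set containing $a$ and $b$, and the interval between any two of them is admissible. Let $a_1\le1\le b_1$ be the cut points nearest to $1$. By Case 1 and (c), it suffices to treat $[a_1,b_1]$. We may assume that $a_1<b_1$, and then $(a_1,b_1)$ contains no cut points.

Let $c\in[a_1,b_1]$ be the largest point such that $\phi_-\ge\phi_-(a_1)$ on $[a_1,c]$. By Lemma \ref{ends}, $N(a_1,c)=0$. We show that $L(c,b_1)=0$, so that Case 2 applies.

This is trivial if $c=b_1$. Otherwise there are points $x\in(c,b_1)$, arbitrarily close to $c$, which minimize $\phi_-$ on $[a,x]$. Let $y$ minimize $\phi_+$ on $[x,b_1]$. Since $b_1$ is a cut point, $y$ also minimizes $\phi_+$ on $[y,b]$. For $z\in[x,y]$,
$$\phi_-(z)=\phi_+(z)-2\kappa z\ge\phi_+(y)-2\kappa y=\phi_-(y).$$
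So $y$ is a cut point, and therefore $y=b_1$. Letting $x\to c$, we see that $b_1$ minimizes $\phi_+$ on $[c,b_1]$. By Lemma \ref{ends}, $L(c,b_1)=0$.
\end{proof}

We can now finish the proof of Theorem \ref{exc}(1). Let $a$ minimize $\phi_+$ on $[0,2]$, and let $b$ minimize $\phi_-$ on $[a,2]$. Then $[a,b]$ is admissible, and $L(0,a)=N(b,2)=0$ by Lemma \ref{ends}. By (a), (c) and Proposition \ref{key},
$$N(0,2)\le N(0,a)+N(a,b)\le-\phi(a)+\tfrac12\big(\kappa(b-a)-\phi(b)+\phi(a)\big).$$
Since $\phi(x)\ge\sigma x-\omega(x)$, it follows that
\begin{align*}
F(0,2)&\ge\omega(2)+\tfrac12\big(\phi(a)+\phi(b)-\kappa(b-a)\big)\\
&\ge\int_0^a\sigma\,dx+\int_a^b\frac{\sigma+\omega'(x)-\kappa}2\,dx+\int_b^2\omega'(x)\,dx\\
&\ge R_m(\sigma,\kappa)+R_1(\sigma,\kappa)>u,
\end{align*}
because $\omega'=m$ on $(0,1)$ and $\omega'=1$ on $(1,2)$. This contradicts $F(0,2)\le u$. \qed

\section{Sharpness}

Let $0<\kappa<1$, $|\alpha-1|\le\kappa$ and $R=(\alpha+1-\kappa)/2$. Choose integers $n_i\to\infty$ so rapidly increasing that the numbers $\delta_i=n_i^{-2/\alpha}$ satisfy $\delta_1\cdots\delta_{i-1}=\delta_i^{o(1)}$. We construct a Cantor set $C\subset[0,1]$. At each of the steps $2i-1$ and $2i$, replace every interval $[x,x+l]$ by the $n_i$ intervals of length $\delta_il$ with left endpoints $x+jl/n_i$, $0\le j<n_i$. The natural measure gives mass $l^{\alpha/2}$ to a construction interval of length $l$, and mass $\lesssim\rho^{\alpha/2}$ to any interval of length $\rho$. So $A_0=C\times C$ has $\dim_EA_0=\alpha$.

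Put $q_i=\delta_i^{-(1-\kappa)/2}$. Let $\Theta$ be the set of those $\theta\in(0,1)$ which, for infinitely many $i$, lie within $\delta_i$ of a fraction $j/q\in[0,1]$ with $q\le q_i$. We claim that $\dim_E\Theta\ge1-\kappa$.

By Dirichlet's theorem every $\theta$ satisfies $|\theta-j/q|\le1/(qq_i)$ for some $q\le q_i$. Those $\theta$ for which this happens with $q\le q_i^{1-\e}$ form a set of measure $\lesssim q_i^{-\e}$. So almost every $\theta$ lies, for infinitely many $i$, within $\delta_i^\beta$ of one of our fractions, where $\beta=(1-\kappa)(1-\e/2)$. The mass transference principle \cite{BV06} states that if $\rho_i\to0$ and $\limsup B(x_i,\rho_i^\beta)$ has full measure in an interval, then $\limsup B(x_i,\rho_i)$ has dimension at least $\beta$. The claim follows.

Let $\theta\in\Theta$ and $\pi_\theta(x)=x_1+\theta x_2$, and let $i$ and $j/q$ be as in the definition of $\Theta$. The map $\pi_{j/q}$ takes $\lesssim n_iq_i=\delta_i^{-R}$ values on $\{0,\dots,n_i-1\}^2$. So if a square of side $l$ is subdivided at step $2i-1$ or $2i$, the images of its subsquares under $\pi_\theta$ are covered by $\lesssim\delta_i^{-R}$ intervals of length $\delta_il$. The two steps give, respectively:
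\begin{itemize}
\item[(i)] $\dim_E\pi_\theta(A_0)\le R$.
\item[(ii)] Along a sequence $r\to0$, the set $A_0$ is a union of $r^{-\alpha-R-o(1)}$ sets of diameter $\lesssim r$ whose images under $\pi_\theta$ have diameter at most $r^{2-o(1)}$.
\end{itemize}
If $V\mapsto\theta(V)$ is a submersion from an open subset of $G(d,m)$ onto $(0,1)$, the preimage of $\Theta$ has dimension at least $D-\kappa$. We use this in two ways.

\subsection*{Example 1: $|s-1|\le\kappa$}
Take $\alpha=s$ and $A=A_0\times\{0\}\subset\R^2\times\R^{n-1}$. The vector $e_V$ ranges over all unit vectors with last coordinate in $(0,1)$. Let $\theta(V)$ be its second coordinate divided by its first. By Lemma \ref{geom} this is a submersion on the set where it belongs to $(0,1)$. If $\theta(V)\in\Theta$, then (ii) and \eqref{norm} give
$$\dim P_V(A)\le s+R_1(s,\kappa).$$

\subsection*{Example 2: $|s-m|\le\kappa$}
Take $\alpha=s-m+1$ and $A=A_0\times[0,1]^{m-1}\subset\R^{m+1}\subset\R^d$. For $V$ in an open set, $V^\perp\cap\R^{m+1}$ is a line spanned by a vector $(-\theta,1,y)$, and $V\mapsto\theta$ is a submersion onto $(0,1)$. On $\R^{m+1}$ the projection $P_V$ has the same kernel as the map $(x_1,x_2,x')\mapsto(x_1+\theta x_2,x'-x_2y)$. If $\theta\in\Theta$, then (i) gives $\dim_EP_V(A)\le R+m-1=R_m(s,\kappa)$. By \eqref{upper},
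$$\dim P_V(A)\le\Phi_m(R_m(s,\kappa)).$$

\begin{proof}[Proof of Theorem \ref{exc}(2)]
We have $R_j(s,\kappa)=\min\{s,j\}$ exactly when $|s-j|\ge\kappa$. If this holds for both $j=1$ and $j=m$, any compact set of dimension $s$ will do, by \eqref{upper}. If $|s-1|<\kappa$ and $s\le m-\kappa$, use Example 1. If $|s-m|<\kappa$, and either $m=1$ or $s\ge1+\kappa$, use Example 2. What remains is $m\ge2$ and $m-\kappa<s<1+\kappa$, which is the excluded case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $0<\kappa<\kappa_0$, then $R_m(s,\kappa)+R_1(s,\kappa)=\Phi_m(s)$. So the estimate follows from Theorem \ref{exc}(1) and \eqref{upper}.

Let $\kappa_0<\kappa<1$. Use Example 2 if $|s-m|<\kappa$. Otherwise $|s-1|<\kappa$ and $s<m$, and we use Example 1. In both cases $\dim P_V(A)<\Phi_m(s)$ on a set of dimension at least $D-\kappa$.

Finally, let $m=n$, $s<n+1$ and $\kappa_0=1$. Then $2\le s\le n-1$. Take $A\subset\R^n\times\{0\}$. For every vertical $V$ the set $P_V(A)$ is horizontal, so $\dim P_V(A)\le s<\Phi_m(s)$. The vertical planes form a set of dimension $D-1$.
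\end{proof}

\begin{rem}
Two questions are left open. We do not know whether Theorem \ref{exc}(1) is sharp when $m=2$ and $2-\kappa<s<1+\kappa$, a range which is non-empty only for $\kappa>1/2$. We have also not treated codimensions $\kappa>1$. There the sharp Euclidean estimate for general $m$ is itself a conjecture of \cite{CCL26}.
\end{rem}

\end{document}
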